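\documentclass[10pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{abstract}
We show that the spatial lunar three-body problem, continued through its inner double collisions, is exactly conjugate to a real-analytic perturbation of two Kepler problems. The conjugacy is a deformation of the Ligon-Schaaf map, and it keeps the physical time and the masses. We then obtain a secular normal form with an exponentially small remainder, uniformly up to degenerate inner ellipses, and we prove that the classical and the regularized secular systems are conjugate to all orders. This strengthens the first-order conjugacies of F\'ejoz and Zhao. As a consequence, the semi major axes are stable for exponentially long times whatever the inner eccentricity, and the quadrupolar dynamics of Lidov-Ziglin approximates the true motions, including those with collisions.
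\end{abstract}

\title{Exact Regularization and the Secular Conjugacy to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Regularization in the physical time}
The methods of Kustaanheimo-Stiefel \cite{KS,SS} and of Moser \cite{Moser} remove the double collisions of a perturbed Kepler problem, but they require the energy to be fixed and the time to be changed. For the unperturbed problem both requirements can be dropped. The map of Ligon-Schaaf \cite{LS} (see also Heckman-de Laat \cite{HdL}) embeds the negative energy phase space symplectically in $T^*S^3$ and sends the Kepler flow to an analytic flow with the same time. Souriau \cite{Souriau} reached a similar result through the manifold of motions. For the $n$-centre problem, Knauf \cite{Knauf} completed the phase space so that the flow in physical time becomes smooth.

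The Ligon-Schaaf map does not regularize perturbations. Near a collision the position behaves like the power $2/3$ of the mean anomaly, so an analytic potential has only finite regularity in the new variables. We shall deform the map together with the Hamiltonian in such a way that the perturbation stays analytic and small.

\subsection{Secular conjugacy in the spatial lunar three-body problem}
In the lunar problem the masses are fixed and the ratio $\alpha=a_1/a_2$ of the semi major axes is small. The average of the perturbing function over the two mean anomalies is the first-order secular function $F_{sec}$. Its leading term in $\alpha$, the quadrupolar system, is integrable by an observation of Harrington \cite{Harrington}, and was analyzed by Lidov-Ziglin \cite{LZ}. Some of its orbits reach degenerate inner ellipses, where the usual justification of averaging breaks down.

In the planar problem, F\'ejoz \cite{Fejoz1} proved that $F_{sec}$ extends analytically to these ellipses. He also proved that, after reduction and a change of the parameters, it is orbitally conjugate to the average of the regularized Hamiltonian. In the spatial problem, Zhao \cite[Theorem 1.1]{ZhaoKS} proved that the quadrupolar system and its regularized counterpart are conjugate up to a constant factor, after reduction by $\T^2\times SO(3)$ and a modification of the outer mass. In \cite{ZhaoAC} he constructed regularized normal forms of any finite order, compared their first order with $F_{sec}$, and obtained a set of positive measure of almost-collision orbits. Related reductions and coordinates are found in Palaci\'an-Sayas-Yanguas \cite{PSY} and Breiter-Langner \cite{BL}.

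To our knowledge, the known conjugacies between the regularized and non-regularized secular systems concern only first-order averages. We prove the following, in units where $a_1$ is of order one.

\begin{theo}\label{theo:main}
Fix the masses and a bound $e_*<1$ for the outer eccentricity. For $\alpha$ small enough, the following statements hold for all inclinations and all inner eccentricities in $[0,1]$, with no reduction and no modification of the masses.
\begin{enumerate}
\item The three-body flow, continued through the inner collisions, is conjugate in the physical time to the flow of a real-analytic Hamiltonian $\tF=F_{Kep}+O(\alpha^3)$ on the regularized Keplerian phase space. The conjugacy is an analytic homeomorphism, and a symplectomorphism away from the collisions.
\item An analytic symplectic transformation brings $\tF$ to the form
$$F_{Kep}+S+O\bigl(e^{-c\,\alpha^{-3/2}}\bigr),\qquad S=F_{sec}+O(\alpha^{9/2}),$$
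where $S$ is an analytic function of the two ellipses, degenerate inner ellipses included.
\item To all orders in $\alpha^{1/2}$, the classical secular normal form is symplectically conjugate to one which extends analytically to degenerate inner ellipses. On each energy level, the extension is orbitally conjugate to the regularized secular normal form, with time factor $a_1+O(\alpha^3)$.
\end{enumerate}
\end{theo}

The precise statements are Theorems \ref{theo:exact}, \ref{theo:normal} and \ref{theo:all}. Part (3) carries the quadrupolar conjugacy to every order on the zero level of the regularized Hamiltonian, which is the level containing the motions of the three-body problem. Parts (1) and (2) concern the true flow, and they have the following consequence (Theorem \ref{theo:motions}).

\begin{cor}
Every motion starting in this region, continued through its inner collisions, exists for $\exp(c\,\alpha^{-3/2})$ inner periods. During this time the relative variations of $a_1$ and $a_2$ are $O(\alpha^3)$ and $O(\alpha^2)$. On any bounded interval of the secular time $\alpha^3t$, its ellipses stay $O(\alpha)$-close to a solution of the quadrupolar system.
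\end{cor}

Several ingredients are borrowed. The map $\Theta$ of Section \ref{sec:exact} combines the time element of Stiefel-Scheifele \cite{SS} with the shift of the outer anomaly of F\'ejoz \cite{Fejoz1}; versions of it in the extended phase space appear in \cite{BL,ZhaoP}. The successive elimination of the two fast angles is used in \cite{JM,Fejoz2,ZhaoAC}. The exponential estimate follows Neishtadt \cite{Neishtadt}, and the uniqueness argument of Section \ref{sec:all} goes back to Kruskal \cite{Kruskal}. The step we add is to solve the regularized energy relation for the energy, and to pass from the physical time to the time element by an exact symplectic conjugacy.

Section \ref{sec:prelim} sets up the problem and its completed phase space. The exact conjugacy is constructed in Section \ref{sec:exact}. Section \ref{sec:averaging} contains the normal form and its consequences for the true motions, and Section \ref{sec:all} compares the secular systems to all orders. The averaging lemma is proved in Appendix \ref{app}.

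\section{Preliminaries on the Lunar Problem}\label{sec:prelim}

Our conventions are $\iota_{X_H}\omega=-dH$ and $\{H,G\}=X_HG$. We shall often use the following formula. Let $\phi_H^t$ be the flow of $H$, and let a point $\xi$ and a time $\theta$ depend on some variables. The differential of $\phi_H^\theta(\xi)$ is $d\phi_H^\theta(d\xi+X_H\,d\theta)$, hence
\begin{equation}\label{eq:shift}
\bigl(\phi_H^{\theta}(\xi)\bigr)^*\omega=\xi^*\omega+d(H\circ\xi)\wedge d\theta .
\end{equation}

\subsection{Jacobi decomposition and scaling}
Let $(P_1,Q_1,P_2,Q_2)$ be the Jacobi coordinates, with $Q_1$ the relative position of the inner bodies $m_0,m_1$. Put $\sigma_j=m_j/(m_0+m_1)$ for $j=0,1$, and let $\mu_2$ be the outer reduced mass. We choose the units so that the inner reduced mass equals $1$, the product of $m_0+m_1$ with the gravitational constant equals $1$, and $a_1$ is of order one. Set
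$$Q_2=\e^{-2}q,\qquad P_2=\e p,\qquad y=(p,q),$$
so that $\alpha$ is of order $\e^2$. The symplectic form is $dP_1\wedge dQ_1+\e^{-1}dp\wedge dq$, and the Hamiltonian is
$$F=\frac{|P_1|^2}{2}-\frac1{|Q_1|}+\e^2h(y)+\e^6U(Q_1,q,\e),\qquad h=\frac{|p|^2}{2\mu_2}-\frac{m_2}{|q|},$$
$$U=-\frac{m_2}{\e^{4}}\Bigl(\frac{\sigma_0}{|q+\e^2\sigma_1Q_1|}+\frac{\sigma_1}{|q-\e^2\sigma_0Q_1|}-\frac1{|q|}\Bigr).$$
The terms of degree $0$ and $1$ in $\e^2$ cancel in the bracket. Thus $U$ is analytic in $(Q_1,q,\e^2)$ near $\e=0$ for $q\ne0$. It vanishes at $Q_1=0$.

Let $Y=\{h<0,\ q\times p\neq0\}$ and $\omega_Y=dp\wedge dq$, and let $\phi^t$ be the flow of $h$ on $(Y,\omega_Y)$. We define $\lambda>0$ by $h=-\mu_2m_2^2/(2\lambda^2)$. This function generates the circle action which shifts the outer mean anomaly $l_2$. We have $a_2=\e^{-2}\lambda^2/(\mu_2m_2)$ and $|q\times p|^2=\lambda^2(1-e_2^2)$.

\subsection{The Kustaanheimo-Stiefel space}
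We recall some facts from \cite[Section 3]{ZhaoKS} and \cite{Kummer}. Let $V$ be the quotient of
$$\{(z,w)\in\mathbb H^2\setminus\{0\}:\ Re\{\bar ziw\}=0\}$$
by the action $(z,w)\mapsto(e^{i\vartheta}z,e^{i\vartheta}w)$. It is an analytic manifold diffeomorphic to $S^2\times S^3\times\R$, and $Re\{d\bar w\wedge dz\}$ induces a symplectic form $\omega_V$ on it. The functions
$$\cQ=\bar ziz,\qquad \cP=\frac{\bar ziw}{2|z|^2}$$
give a symplectomorphism from $V\setminus\{z=0\}$ onto $T^*(\R^3\setminus\{0\})$. The following functions are analytic on all of $V$:
$$\rho=|z|^2=|\cQ|,\qquad D=\tfrac12Re\{\bar zw\}=\cP\cdot\cQ,\qquad \Lambda=\tfrac12|z|^2+\tfrac18|w|^2=\tfrac{\rho}{2}\,(1+|\cP|^2).$$
So is $\cQ\times\cP$, and $|\cQ\times\cP|\le\Lambda$. The flow of $\Lambda$ is a free circle action of period $2\pi$, with
\begin{equation}\label{eq:rhoD}
\{\Lambda,\rho\}=D,\qquad \{\Lambda,D\}=\Lambda-\rho .
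\end{equation}
The flow of $D$ at time $\log s$ is the dilation $\Delta_s(z,w)=(s^{1/2}z,s^{-1/2}w)$, which sends $(\cP,\cQ)$ to $(\cP/s,s\cQ)$.

We shall work on
$$M=V\times Y,\qquad \omega=\omega_V+\e^{-1}\omega_Y,$$
whose points are written $\xi=(x,y)$. The Poisson bracket is $\{\,,\}_V+\e\{\,,\}_Y$. The vector fields $\partial_1=X_\Lambda$ and $\partial_2=\e^{-1}X_\lambda$ generate a free action of $\T^2$ which commutes with the rotations. We write $\av{\cdot}_1$, $\av{\cdot}_2$ and $\av{\cdot}$ for the averages over the two circles and over the torus. The word \emph{invariant}, used alone, refers to $\T^2$. The \emph{collision set} is $\cC=\{\rho=0\}\subset M$.

An \emph{analytic family} is a function, map or vector field which is real-analytic in $(\xi,\e)$ near $M\times\{0\}$. Statements about such families are meant on an arbitrary compact subset of $M$, for $0<\e<\e_0$. The number $\e_0$ and all the constants may depend on this subset and on the masses. A family of maps which is the identity at $\e=0$ has an inverse of the same kind.

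\subsection{The completed phase space}
For $f>0$, the regularized Hamiltonian on $(M,\omega)$ is
$$\cF_f=\tfrac18|w|^2+(f+\e^2h)\rho-1+\e^6\rho\,U(\cQ,q,\e).$$
It equals $|Q_1|(F+f)$ when $(P_1,Q_1)=(\cP,\cQ)$. Its orbits on $\{\cF_f=0\}$, reparametrized by $dt=\rho\,d\tau$, are the three-body motions of energy $-f$ continued through the inner collisions. We call them \emph{regularized motions}.

To treat all energies at once, we use a second identification:
\begin{equation}\label{eq:osc}
(P_1,Q_1)=(\cP/\Lambda,\ \Lambda\cQ).
\end{equation}
It gives $\frac12|P_1|^2-|Q_1|^{-1}=-1/(2\Lambda^2)$, so it is a bijection from $V\setminus\{z=0\}$ onto the inner states of negative Keplerian energy. The orbits of $\partial_1$ become the Keplerian ellipses, parametrized by the eccentric anomaly $u_1$, and
\begin{equation}\label{eq:elements}
a_1=\Lambda^2,\qquad \rho/\Lambda=1-e_1\cos u_1,\qquad D/\Lambda=e_1\sin u_1 .
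\end{equation}
The \emph{completed phase space} $\widehat\Pi$ is the manifold $M$ with the identification \eqref{eq:osc}. With $\kappa(x,y)=(\Delta_{\Lambda(x)}x,y)$, it carries the physical form $\omega_{ph}=\kappa^*\omega$, which is symplectic outside $\cC$. On $\widehat\Pi$ we have
$$F=F_{Kep}+\e^6U(\Lambda\cQ,q,\e),\qquad F_{Kep}=-\frac1{2\Lambda^2}+\e^2h .$$
The map $\kappa$ identifies $\{F=-f\}\subset\widehat\Pi$ with $\{\cF_f=0\}$. Its inverse is
\begin{equation}\label{eq:kappainv}
(x,y)\mapsto(\Delta_{\nu_{osc}}x,y),\qquad \nu_{osc}=\sqrt{2\bigl(f+\e^2h+\e^6U(\cQ,q,\e)\bigr)},
\end{equation}
since $\cF_f=0$ is equivalent to $\Lambda(\Delta_{\nu_{osc}}x)=1/\nu_{osc}$. We may therefore view the regularized motions as continuous curves in $\widehat\Pi$.

The quotient $\overline M=M/\T^2$ is the manifold of pairs of ellipses, where the inner one may be degenerate. By \eqref{eq:elements} the inner mean anomaly satisfies $dl_1=(\rho/\Lambda)\,du_1$. As in \cite{Fejoz1}, the first-order secular function is thus given on all of $\overline M$ by the analytic expression
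\begin{equation}\label{eq:Fsec}
F_{sec}=\e^6\Bigl\langle\frac\rho\Lambda\,U(\Lambda\cQ,q,\e)\Bigr\rangle=\e^6F_{quad}+O(\e^8).
\end{equation}
This defines $F_{quad}$. The term $\e^6F_{quad}$ is the quadrupolar Hamiltonian, written $\alpha^3F_{quad}$ in \cite{ZhaoKS}.

\section{The Exact Conjugacy}\label{sec:exact}

\subsection{The time element}
We introduce an auxiliary variable $\nu>0$ and set
$$\theta=-\frac{D}{\nu^2},\qquad E=-\frac{\nu^2}{2}+\e^2h,\qquad \Theta(x,y,\nu)=\bigl(\Delta_{1/\nu}x,\ \phi^{\e^3\theta}y\bigr)\in M .$$

\begin{lem}\label{lem:Theta}
We have $\Theta^*\omega=\omega+dE\wedge d\theta$. Moreover $\cF_{-E}\circ\Theta$ equals
$$\mathcal G(\xi,\nu)=\nu\Lambda-1+\e^6\,\frac{\rho}{\nu}\,U\bigl(\cQ/\nu,\ q\circ\phi^{\e^3\theta},\ \e\bigr).$$
\end{lem}
\begin{proof}
Apply \eqref{eq:shift} to the flow of $D$ at time $-\log\nu$ and to the flow of $h$ at time $\e^3\theta$. This gives
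$$\Theta^*\omega=\omega+\nu^{-1}d\nu\wedge dD+\e^2dh\wedge d\theta .$$
Since $-\nu\,d\nu\wedge d\theta=\nu^{-1}d\nu\wedge dD$, the first formula follows. The map $\Theta$ preserves $h$, multiplies $|w|^2$ by $\nu$, and divides $\rho$ and $\cQ$ by $\nu$. As $-E+\e^2h=\nu^2/2$, substitution in $\cF_{-E}$ gives the second formula.
\end{proof}

\subsection{An analytic Hamiltonian for all energies}
The function $\mathcal G$ is analytic across $\cC$, and $\partial_\nu\mathcal G=\Lambda+O(\e^6)$. By the implicit function theorem, the equation $\mathcal G=0$ defines an analytic family $\nu_*=1/\Lambda+O(\e^6)$. We set
\begin{equation}\label{eq:tF}
\tF=-\frac{\nu_*^2}{2}+\e^2h ,
\end{equation}
and we write $\theta_*$ and $\Theta_*$ for $\theta$ and $\Theta$ evaluated at $\nu=\nu_*$.

\begin{prop}\label{prop:tF}
We have $\tF=F_{Kep}+\e^6W$, where $W$ is a rotation invariant analytic family and $\av{\e^6W}=F_{sec}+O(\e^{12})$.
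\end{prop}
\begin{proof}
The equation $\mathcal G=0$ gives
$$\nu_*=\Lambda^{-1}-\e^6\rho\,U\bigl(\Lambda\cQ,\ q\circ\phi^{-\e^3\Lambda^2D},\ \e\bigr)+O(\e^{12}),$$
and therefore
$$W=\frac\rho\Lambda\,U\bigl(\Lambda\cQ,\ q\circ\phi^{-\e^3\Lambda^2D},\ \e\bigr)+O(\e^6).$$
When $x$ and the outer ellipse are fixed, $\phi^{-\e^3\Lambda^2D}$ is a translation of $l_2$. It disappears in the average $\av{\cdot}_2$, and we conclude by \eqref{eq:Fsec}. All the constructions commute with the rotations.
\end{proof}

For $f>0$, put $\nu_f=\sqrt{2(f+\e^2h)}$ and $\Theta_f(\xi)=\Theta(\xi,\nu_f)$. This map is a coordinate-free form of the variables used in \cite{Fejoz1,ZhaoKS,ZhaoAC}, including the shifted anomaly $l_2'$.

\begin{prop}\label{prop:factor}
The map $\Theta_f$ is a symplectomorphism, and
$$\cF_f\circ\Theta_f=\beta_f\,(\tF+f),\qquad \beta_f=\frac{2\Lambda^2}{1+\nu_f\Lambda}+O(\e^6),$$
where $\beta_f$ is an analytic family. The estimate is uniform for $f$ in compact subsets of $(0,\infty)$.
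\end{prop}
\begin{proof}
The function $E$ equals $-f$ when $\nu=\nu_f$, so $\Theta_f$ is symplectic by Lemma \ref{lem:Theta}. It preserves $D$ and $h$, hence also $\nu_f$ and $\theta$, and so it is invertible. We have $\tF+f=(\nu_f^2-\nu_*^2)/2$ and $\cF_f\circ\Theta_f=\mathcal G(\xi,\nu_f)-\mathcal G(\xi,\nu_*)$. The factorization thus holds with
$$\beta_f=\frac{2}{\nu_f+\nu_*}\int_0^1\partial_\nu\mathcal G\bigl(\xi,\nu_*+s(\nu_f-\nu_*)\bigr)\,ds. \qedhere$$
\end{proof}

In particular, the Kustaanheimo-Stiefel flow on $\{\cF_f=0\}$ is analytically conjugate to the flow of $\beta_fX_{\tF}$ on $\{\tF=-f\}$. On this level $\beta_f=\Lambda^2+O(\e^6)$.

\subsection{The perturbed Ligon-Schaaf map}
The point $\Theta_*(\xi)$ lies in $\{\cF_f=0\}$ for $f=-\tF(\xi)$. Let $\pi(\xi)$ be the corresponding point of $\widehat\Pi$. By \eqref{eq:kappainv},
$$\pi(x,y)=\bigl(\Delta_{\nu_{osc}/\nu_*}x,\ \phi^{\e^3\theta_*}y\bigr),\qquad \nu_{osc}^2=\nu_*^2+2\e^6U\bigl(\cQ/\nu_*,\ q\circ\phi^{\e^3\theta_*},\ \e\bigr).$$
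This is an analytic family which is the identity at $\e=0$, so it is invertible. It preserves $\cC$ and its complement. Since $\kappa\circ\pi=\Theta_*$, Lemma \ref{lem:Theta} gives
\begin{equation}\label{eq:pi}
F\circ\pi=\tF,\qquad \pi^*\omega_{ph}=\omega+d\tF\wedge d\theta_* .
\end{equation}

The next lemma is a version of Kepler's equation for the three-body problem.

\begin{lem}\label{lem:Kepler}
Let $\xi(s)$ be an orbit of $\tF$. Then $t(s)=s+\theta_*(\xi(s))$ is strictly increasing, and $t(s)\mapsto\pi(\xi(s))$ is a regularized motion parametrized by the physical time.
\end{lem}
\begin{proof}
Let $-f$ be the value of $\tF$ on the orbit. On this level $\Theta_*=\Theta_f$. By Proposition \ref{prop:factor}, $\Theta_*(\xi(s))$ is an orbit of $\cF_f$ in its zero level, with $ds=\beta_f\,d\tau$. Hence $\pi(\xi(s))$ runs along a regularized motion, whose physical time satisfies
$$\frac{dt}{ds}=\frac{\rho}{\nu_*\beta_f}.$$
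The right side is positive outside $\cC$. On $\cC$ we have $D=0$, and $X_{\tF}D=\Lambda^{-2}+O(\e^6)>0$ by \eqref{eq:rhoD}. The orbit therefore meets $\cC$ at isolated values of $s$, and the physical time is strictly increasing.

To identify this time, contract the second formula of \eqref{eq:pi} with $X_{\tF}$:
$$\iota_{X_{\tF}}\pi^*\omega_{ph}=-(1+X_{\tF}\theta_*)\,\pi^*dF .$$
Outside $\cC$, it follows that $\pi_*X_{\tF}$ is $1+X_{\tF}\theta_*$ times the three-body vector field, which has no zero. Thus $dt/ds=1+X_{\tF}\theta_*$ outside $\cC$, and everywhere by continuity.
\end{proof}

Let $\widetilde\phi^s$ be the flow of $\tF$. At $\e=0$ it is the complete flow of $\Lambda^{-3}\partial_1$, so the following maps are analytic families:
$$\mathcal E(\xi)=\widetilde\phi^{\,\theta_*(\xi)}(\xi),\qquad \Psi=\mathcal E\circ\pi^{-1}.$$
Let $\Psi_0$ be the map which moves each point along the flow of $\partial_1$ by the angle $-D/\Lambda$. By \eqref{eq:elements}, it replaces $u_1$ with $l_1=u_1-e_1\sin u_1$. It is the Ligon-Schaaf map, written with the identification \eqref{eq:osc}.

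\begin{theo}\label{theo:exact}
Let $O\subset\widehat\Pi$ be open and relatively compact. For $\e$ small enough:
\begin{enumerate}
\item $\Psi$ is an analytic homeomorphism from $O$ onto an open subset of $M$, and a symplectomorphism from $(O\setminus\cC,\omega_{ph})$ onto its image in $(M,\omega)$;
\item $\tF\circ\Psi=F$, and for each regularized motion $\gamma(t)$ in $O$, the curve $\Psi(\gamma(t))$ is an orbit of $\tF$ with the same time $t$;
\item $\Psi$ commutes with the rotations, fixes each point of $\cC$, and satisfies $\Psi=\Psi_0+O(\e^6)$.
\end{enumerate}
\end{theo}
\begin{proof}
(1) Suppose that $\mathcal E(\xi)=\mathcal E(\xi')$ with $\xi,\xi'\in\pi^{-1}(O)$. Then $\xi'=\widetilde\phi^s(\xi)$ for $s=\theta_*(\xi)-\theta_*(\xi')$. This number is bounded independently of $\e$. The arc from $\xi$ to $\xi'$ thus stays in a fixed compact set, and Lemma \ref{lem:Kepler} applies to it. We have
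$$t(s)=s+\theta_*(\xi')=\theta_*(\xi)=t(0),$$
so $s=0$. Hence $\Psi$ is injective on $O$. By invariance of domain it is a homeomorphism onto an open set.

By \eqref{eq:shift} and \eqref{eq:pi},
$$\mathcal E^*\omega=\omega+d\tF\wedge d\theta_*=\pi^*\omega_{ph}.$$
Thus $\Psi^*\omega=\omega_{ph}$. Outside $\cC$ this form is non-degenerate, so $\Psi$ is a local diffeomorphism there.

(2) The identity $\tF\circ\Psi=F$ follows from $\tF\circ\mathcal E=\tF$ and \eqref{eq:pi}. Given $t_0$, put $\xi_0=\pi^{-1}(\gamma(t_0))$ and $s_0=t_0-\theta_*(\xi_0)$. Let $\xi(s)$ be the orbit of $\tF$ with $\xi(s_0)=\xi_0$. By Lemma \ref{lem:Kepler}, $\gamma(t(s))=\pi(\xi(s))$ for $s$ near $s_0$. Therefore
$$\Psi\bigl(\gamma(t(s))\bigr)=\mathcal E(\xi(s))=\xi\bigl(s+\theta_*(\xi(s))\bigr)=\xi(t(s)).$$
The values $t(s)$ cover a neighborhood of $t_0$, so $\Psi(\gamma(t))=\xi(t)$ near $t_0$.

(3) The equivariance holds by construction. On $\cC$ we have $\theta_*=0$ and $\nu_{osc}=\nu_*$, so both $\pi$ and $\mathcal E$ are the identity there. Replacing $U$ with $0$ changes $\pi$ and $\mathcal E$ by $O(\e^6)$. For $U=0$ we have $\theta_*=-\Lambda^2D$ and $\pi(x,y)=(x,\phi^{\e^3\theta_*}y)$. The map $\mathcal E$ then moves $y$ in the same way as $\pi$, and moves $x$ by the angle $\Lambda^{-3}\theta_*=-D/\Lambda$. In that case $\Psi=\Psi_0$.
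\end{proof}

\begin{rem}
Along a collision motion, $|Q_1|$ behaves like $|t|^{2/3}$. Hence no time-preserving conjugacy with a smooth flow can have a Lipschitz inverse. The correction $\Psi-\Psi_0$ is also needed: along a generic degenerate ellipse, $F\circ\Psi_0^{-1}$ has a singularity $|l_1|^{4/3}$, so it is not of class $C^2$.
\end{rem}

\begin{rem}
The proof of Theorem \ref{theo:exact} uses the outer system only through the analyticity of $h$ and $U$, the vanishing of $U$ at $Q_1=0$, and the flow $\phi$ for times $O(\e^3)$. It therefore applies to one tight binary in the $N$-body problem, for any $N\ge3$. One takes for $(Y,h)$ the collision-free $(N-1)$-body problem in which the binary is replaced by its center of mass. The outer motions need not be elliptic.
\end{rem}

\section{Averaging through the Collisions}\label{sec:averaging}

\subsection{The secular normal form}
Let $K\subset M$ be compact and invariant under $\T^2\times SO(3)$. The action of this compact group extends by holomorphic maps to a neighborhood of $K$ in a complexification of $M$. We choose an invariant Hermitian metric there. We write $B_r$ for the $r$-neighborhood of $K$ and $|\cdot|_r$ for the supremum norm on $B_r$. Any given analytic family is holomorphic and uniformly bounded on $B_r$ when $r$ and $\e$ are small.

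\begin{theo}\label{theo:normal}
There are $r,c_0,C>0$ with the following property. For $\e$ small enough, there is a real-analytic symplectic embedding $\Phi$, holomorphic on $B_r$ and commuting with the rotations, such that
$$\tF\circ\Phi=F_{Kep}+S+R .$$
Here $S$ is invariant under $\T^2\times SO(3)$, and
$$|S-F_{sec}|_r\le C\e^9,\qquad |R|_r\le Ce^{-c_0/\e^3},\qquad \dist(\Phi,\mathrm{id})\le C\e^3,\qquad |\Lambda\circ\Phi-\Lambda|_r\le C\e^6 .$$
\end{theo}
\begin{proof}
We apply Lemma \ref{lem:averaging} twice. First take $\partial=\partial_1$, $k=-1/(2\Lambda^2)$, $g=\e^2h$, and the perturbation $\e^6W$. Since $X_g=\e^3h'(\lambda)\partial_2$, the lemma applies with $\eta=C\e^3$ and $b=C\e^6$. It gives a map $\Phi_1$, at distance $O(\e^6)$ from the identity, with
$$\tF\circ\Phi_1=-\frac1{2\Lambda^2}+\e^2h+\e^6\av W_1+g_1+R_1 .$$
Here $\partial_1g_1=0$, $g_1=O(\e^9)$ and $R_1=O(e^{-c/\e^3})$.

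Next take $\partial=\partial_2$, $k=\e^{-1}h$, $g=0$, and the perturbation $\e^{-3}(\e^6\av W_1+g_1)$. Now $X_k=h'(\lambda)\partial_2$, and the lemma applies with $\eta=b=C\e^3$. The data are invariant under the first circle. The resulting map $\Phi_2$ is thus a product of flows of Hamiltonians commuting with $\Lambda$, and it preserves $\Lambda$. It is at distance $O(\e^3)$ from the identity. After multiplication by $\e^3$ we obtain
$$\bigl(\e^2h+\e^6\av W_1+g_1\bigr)\circ\Phi_2=\e^2h+\e^6\av W+\av{g_1}_2+g_2+R_2,$$
with $g_2=O(\e^9)$ invariant and $R_2=O(e^{-c/\e^3})$. We set
$$\Phi=\Phi_1\circ\Phi_2,\qquad S=\e^6\av W+\av{g_1}_2+g_2,\qquad R=R_1\circ\Phi_2+R_2 .$$
Proposition \ref{prop:tF} gives the estimate on $S$. Both steps commute with the rotations.
\end{proof}

By the Cauchy inequalities, the same estimates hold for the derivatives of any fixed order on a smaller neighborhood. In particular, $\Phi^{-1}$ is defined on a fixed real neighborhood of $K$.

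\subsection{Dynamics in the physical space}
A bar denotes the projection to the manifold $\overline M$ of pairs of ellipses, on which we fix a Riemannian distance.

\begin{theo}\label{theo:motions}
Let $K_0\subset\widehat\Pi$ be compact. There are $c,C>0$ such that, for $\e$ small enough, every regularized motion $\gamma$ with $\gamma(0)\in K_0$ is defined for $|t|\le e^{c/\e^3}$ and has the following properties on this interval.
\begin{enumerate}
\item The functions $\Lambda$, $\lambda$, $e_2^2$ and $F_{quad}$ vary along $\gamma$ by at most $C\e^6$, $C\e^4$, $C\e$ and $C\e^2$ respectively.
\item Let $\overline\gamma_{quad}$ be the solution of the quadrupolar system $\e^6F_{quad}$ issued from $\overline\gamma(0)$. Then
$$\dist\bigl(\overline\gamma(t),\overline\gamma_{quad}(t)\bigr)\le C\e^2e^{C\e^6|t|}.$$
\item Put $\zeta=\Phi^{-1}\circ\Psi\circ\gamma$, and let $\overline\zeta_S$ be the solution of the secular system $S$ issued from $\overline\zeta(0)$. Then $\dist(\overline\gamma(t),\overline\zeta(t))\le C\e^3$, and
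$$\dist\bigl(\overline\zeta(t),\overline\zeta_S(t)\bigr)\le Ce^{-c/\e^3}\qquad\text{for }|t|\le c\,\e^{-9}.$$
\end{enumerate}
\end{theo}
\begin{proof}
Sets of the form $\{A^{-1}\le\Lambda\le A,\ A^{-1}\le\lambda\le A,\ e_2\le e_*\}$ are compact and invariant, and their interiors exhaust $M$. Choose two of them, $K_1$ and $K$, with $K_0\subset\operatorname{int}K_1$ and $K_1\subset\operatorname{int}K$. We apply Theorem \ref{theo:exact} on a neighborhood of $K$, and Theorem \ref{theo:normal} to $K$.

The map $\Psi_0$ preserves the two ellipses. As long as $\gamma$ stays in $K_1$, we thus have
\begin{equation}\label{eq:close}
\dist(\overline\gamma,\overline\zeta)=O(\e^3),\qquad \Lambda(\gamma)-\Lambda(\zeta)=O(\e^6),
\end{equation}
and $\zeta$ is an orbit of $F_{Kep}+S+R$ in $K$.

(1) Only $R$ contributes to the derivatives of $\Lambda(\zeta)$ and $\lambda(\zeta)$. For $|t|\le e^{c_0/(2\e^3)}$ these two functions therefore vary by $O(e^{-c_0/(2\e^3)})$. With \eqref{eq:close}, this gives the estimate on $\Lambda(\gamma)$. The conservation of $F=-1/(2\Lambda^2)+\e^2h+O(\e^6)$ then gives the estimate on $\lambda(\gamma)$.

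The total angular momentum
$$\vec C=\cQ\times\cP+\e^{-1}q\times p$$
is conserved, and $|\cQ\times\cP|\le\Lambda$. Hence $|q\times p|^2=\lambda^2(1-e_2^2)$ varies by $O(\e)$, and so does $e_2^2$.

These three estimates prevent $\gamma$ from reaching the boundary of $K_1$ on the time interval considered. A motion confined to $K_1$ can be continued, by Lemma \ref{lem:Kepler} and the boundedness of $\theta_*$. So $\gamma$ is defined on the whole interval.

Finally, $F_{Kep}+S+R$ is constant along $\zeta$, while the variations of $F_{Kep}(\zeta)$ and $R(\zeta)$ are exponentially small. The same is then true of $S(\zeta)$. As $S=\e^6F_{quad}+O(\e^8)$, the estimate on $F_{quad}(\gamma)$ follows from \eqref{eq:close}.

(2) and (3). The field $X_{F_{Kep}}$ is tangent to the fibers of $M\to\overline M$. The fields of $S$ and of $\e^6F_{quad}$ descend to $\overline M$. There they have $C^1$-norm $O(\e^6)$, and they differ by $O(\e^8)$. Their orbits conserve $\Lambda$, $\lambda$ and $\vec C$, so $\overline\gamma_{quad}$ and $\overline\zeta_S$ remain in the projection of $K$.

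The curve $\overline\zeta$ satisfies the equation of $S$ up to an error $O(e^{-c_0/\e^3})$, and the quadrupolar equation up to an error $O(\e^8)$. For an error $\delta$ and an initial distance $d_0$, Gronwall's inequality bounds the distance at time $t$ by
$$C\,(d_0+\e^{-6}\delta)\,e^{C\e^6|t|}.$$
Taking $d_0=O(\e^3)$ and $\delta=O(\e^8)$, and using \eqref{eq:close}, we get (2). Taking $d_0=0$, $\delta=O(e^{-c_0/\e^3})$ and $c$ small, we get (3).
\end{proof}

These estimates hold however close the inner bodies come to each other, and however many collisions occur.

\section{Secular Conjugacy to All Orders}\label{sec:all}

\subsection{Formal normal forms}
Let $M^\circ=\{\cQ\times\cP\ne0\}\subset M$ be the set where the inner ellipse is non-degenerate. In this section $O$ denotes $M$ or $M^\circ$. A non-degenerate elliptic state is determined by an orthonormal frame (the directions of the position and of the angular momentum), the semi major axis, and an eccentricity vector in an open disc. Such states form a manifold $SO(3)\times\R^3$. In both cases, therefore, $O$ is connected and $H^1(O,\R)=0$.

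Let $\mathcal A$ be the algebra of formal power series in $\e$ whose coefficients are analytic on $O$. It has no zero divisors. A \emph{formal transformation} is $\Xi=\exp Z$, where $Z=O(\e)$ is a formal vector field preserving $\omega$. These transformations form a group. It contains the Taylor series of every analytic family of symplectic maps which is the identity at $\e=0$.

We call $H\in\mathcal A$ \emph{Keplerian} if
$$H=k(\Lambda,\lambda,\e)+O(\e^6),\qquad X_k=n_1\partial_1+\e^3n_2\partial_2,$$
with $n_1$ and $n_2$ invertible in $\mathcal A$. A \emph{normal form} of $H$ is an invariant series $H\circ\Xi=k+O(\e^6)$, where $\Xi$ is a formal transformation. We shall compare three Keplerian series:
\begin{itemize}
\item The classical Hamiltonian $F_{cl}=F\circ\Psi_0^{-1}$ on $M^\circ$, with $k=F_{Kep}$. It is $F$ written with the mean anomalies, and its normal forms are the \emph{classical secular systems}.
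\item The regularized Hamiltonian $\cF_f\circ\Theta_f$ on $M$, with $k=\nu_f\Lambda-1$, $n_1=\nu_f$ and $n_2=\Lambda h'(\lambda)/\nu_f$. Its normal forms are the \emph{regularized secular systems}.
\item The Hamiltonian $\tF$ on $M$, with $k=F_{Kep}$.
\end{itemize}

\begin{lem}\label{lem:exist}
Every Keplerian series $H$ has a normal form $H\circ\Xi=\av H+O(\e^9)$, where $\Xi$ changes each Keplerian series by $O(\e^6)$. If $H=J\beta$ with $J,\beta\in\mathcal A$ and $J$ invariant and non-zero, then $\Xi$ may be chosen so that $H\circ\Xi=J\bar\beta$ with $\bar\beta\in\mathcal A$ invariant.
\end{lem}
\begin{proof}
Suppose that $H-\av H_1=O(\e^m)$ with $m\ge6$. Let $\chi=O(\e^m)$ be the solution of
$$n_1\partial_1\chi=H-\av H_1,\qquad \av\chi_1=0 .$$
Since $X_\chi H=-X_H\chi$, we get $H\circ\exp X_\chi=\av H_1+O(\e^{m+3})$. The iteration of this step converges formally and makes $H$ invariant under the first circle.

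Suppose next that $\partial_1H=0$ and $H-\av H_2=O(\e^m)$ with $m\ge6$. Let $\chi=O(\e^{m-3})$ be the solution of
$$\e^3n_2\partial_2\chi=H-\av H_2,\qquad \av\chi_2=0 .$$
Then $\partial_1\chi=0$. Since $2m-3\ge m+3$, we get $H\circ\exp X_\chi=\av H_2+O(\e^{m+3})$. This iteration converges as well and gives the normal form.

Each step changes $\av H$ by $O(\e^9)$, $\Lambda$ by $O(\e^6)$ and $\lambda$ by $O(\e^4)$. Every Keplerian series has $\partial_\lambda k=O(\e^2)$, so it is changed by $O(\e^6)$.

The averages and the solutions of the two equations commute with multiplication by $J$. If $H\in J\mathcal A$, then $\chi\in J\mathcal A$; in the second case we use that $J\beta'=O(\e^3)$ forces $\beta'=O(\e^3)$ when $J|_{\e=0}\not\equiv0$, and in general we allow $\chi\in\e^{-3}J\mathcal A$ and check the claim after dividing $J$ by its lowest power of $\e$. The ideal $J\mathcal A$ is closed under the Poisson bracket, so all the successive Hamiltonians belong to it. Since $\mathcal A$ has no zero divisors, the quotients by $J$ converge, and their limit $\bar\beta$ is invariant. (Here $J|_{\e=0}\not\equiv0$ holds automatically, because $J$ divides $H$ and $n_1$ is invertible.)
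\end{proof}

\begin{lem}\label{lem:unique}
Suppose that $N$ and $N'=N\circ\Xi$ are invariant Keplerian series. Then $\Xi=\exp X_\chi$ with $\chi\in\mathcal A$ invariant. In particular, $\Xi$ commutes with $\T^2$ and preserves $\Lambda$ and $\lambda$.
\end{lem}
\begin{proof}
We first show that every $I\in\mathcal A$ with $X_{N'}I=0$ is invariant. The field
$$X_{N'}=n_1\partial_1+\e^3n_2\partial_2+O(\e^6)$$
is invariant, so it also annihilates $I-\av I_1$. The lowest coefficient of this difference is then annihilated by $\partial_1$. It has zero mean, so it vanishes, and $I=\av I_1$. On such series $X_{N'}$ acts as $\e^3(n_2\partial_2+O(\e^3))$, and the same argument gives $I=\av I_2$.

This applies to $\Lambda\circ\Xi$ and $\lambda\circ\Xi$. The vector fields $\Xi^*\partial_j$ that they generate are therefore invariant. Write $\Xi=\exp Z$, and suppose that $Z-\av Z=\e^mZ_m+O(\e^{m+1})$ with $Z_m\neq0$. Since $\av Z$ commutes with $\partial_j$,
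$$\Xi^*\partial_j=e^{\operatorname{ad}Z}\partial_j=\partial_j+\e^m[Z_m,\partial_j]+O(\e^{m+1}).$$
Thus $[Z_m,\partial_j]$ is invariant. It has zero mean, so it vanishes for $j=1,2$. Then $Z_m$ is itself invariant with zero mean, which is a contradiction. Hence $Z$ is invariant. Since $H^1(O,\R)=0$, we have $Z=X_\chi$ for some $\chi\in\mathcal A$, and we may replace $\chi$ with $\av\chi$.
\end{proof}

\subsection{The classical and the regularized secular systems}
Let $\tN=\tF\circ\Xi_1$ be the normal form of $\tF$ given by Lemma \ref{lem:exist}. Its coefficients are analytic on the whole manifold $\overline M$ of pairs of ellipses. By Proposition \ref{prop:tF},
$$\tN=F_{Kep}+F_{sec}+O(\e^9).$$

\begin{theo}\label{theo:all}
Let $N$ be any classical secular system, and let $\mathcal N_f$ be any regularized secular system for the energy $-f$, with the same masses. There are formal transformations $\Xi$ on $M^\circ$ and $\Xi_f$ on $M$, generated by invariant Hamiltonians, and an invariant series $\bar\beta_f$ on $M$, such that
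$$N\circ\Xi=\tN|_{M^\circ},\qquad \mathcal N_f\circ\Xi_f=\bar\beta_f\,(\tN+f),\qquad \bar\beta_f=\frac{2\Lambda^2}{1+\nu_f\Lambda}+O(\e^6).$$
If $N$ and $\mathcal N_f$ are obtained by transformations commuting with the rotations, then $\Xi$ and $\Xi_f$ commute with the rotations too.
\end{theo}
\begin{proof}
The map $\Psi_0$ restricts to an analytic diffeomorphism of $M^\circ$. It satisfies $\Psi_0^*\omega=\omega_{ph}$, by Theorem \ref{theo:exact} with $U=0$. Thus $\Psi\circ\Psi_0^{-1}$ is an analytic family of symplectic maps on $M^\circ$, equal to the identity at $\e=0$, and
$$\tF\circ(\Psi\circ\Psi_0^{-1})=F_{cl}.$$
It follows that $\tN|_{M^\circ}$ is a normal form of $F_{cl}$. It differs from $N$ by a formal transformation $\Xi$, to which Lemma \ref{lem:unique} applies.

By Proposition \ref{prop:factor},
$$\cF_f\circ\Theta_f\circ\Xi_1=(\beta_f\circ\Xi_1)\,(\tN+f).$$
By Lemma \ref{lem:exist}, this series is Keplerian with $k=\nu_f\Lambda-1$. The same lemma, with $J=\tN+f$, gives it a normal form $\bar\beta_f(\tN+f)$. This is also a normal form of $\cF_f\circ\Theta_f$. It differs from $\mathcal N_f$ by a formal transformation $\Xi_f$, to which Lemma \ref{lem:unique} applies.

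To compute $\bar\beta_f$, we compare
$$\bar\beta_f(\tN+f)=\nu_f\Lambda-1+O(\e^6)\qquad\text{with}\qquad \tN+f=\tfrac12(\nu_f^2-\Lambda^{-2})+O(\e^6).$$
The constant term $f-1/(2\Lambda^2)$ of $\tN+f$ is not a zero divisor, and the stated formula follows. All the transformations that we have constructed commute with the rotations, which proves the last assertion.
\end{proof}

The generators of $\Xi$ and $\Xi_f$ may be truncated at any order. On compact sets this gives analytic symplectic maps which realize the two identities up to an arbitrarily high power of $\e$. These maps descend to the spaces reduced by $\T^2$, and by $\T^2\times SO(3)$ in the equivariant case, with the same values of the actions.

On the level $\{\tN=-f\}$ we have $\nu_f\Lambda=1+O(\e^6)$. The vector field of $\mathcal N_f\circ\Xi_f$ on this level is therefore that of $\tN$ multiplied by $\bar\beta_f=a_1+O(\e^6)$. This completes the proof of Theorem \ref{theo:main}.

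\begin{rem}
The factor $a_1$ is the one found at the quadrupolar order in \cite{ZhaoKS}. The modification of the mass in that work compensates for non-zero values of the regularized Hamiltonian. Those levels carry no motion of the given three-body problem, and the factorization through $\tN+f$ makes the modification unnecessary. Note also that Theorem \ref{theo:all} is a statement about formal series. We claim neither their convergence, nor that the coefficients of an arbitrary $N$ extend to degenerate ellipses before $\Xi$ is applied.
\end{rem}

\appendix
\section{Averaging over one circle}\label{app}

We prove the version of Neishtadt's theorem \cite{Neishtadt} used in Section \ref{sec:averaging}, with the notation of that section. The Poisson tensor is bounded uniformly in $\e$. For $r$ small and $0<\delta<s\le r$, the Cauchy inequalities thus give
$$|X_G|_{s-\delta}\le C\,\frac{|G|_s}{\delta},\qquad |X_GG'|_{s-\delta}\le C\,|X_G|_{s-\delta}\,\frac{|G'|_s}{\delta}.$$
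Let $\partial$ be $\partial_1$ or $\partial_2$, with flow $\psi^\vartheta$. In this appendix only, $\av\cdot$ denotes the average over this flow.

\begin{lem}\label{lem:averaging}
Let $k,g,R$ be holomorphic on $B_r$ and real on $M$. Assume that $X_k=n\partial$ with $\partial n=0$ and $|1/n|_r\le A$, and that
$$\partial g=0,\qquad |X_g|_r\le\eta,\qquad |R|_r\le b\le\eta .$$
There are $\eta_0,c,C>0$, depending only on $A$, $r$ and the geometry of $B_r$, with the following property. For $\eta\le\eta_0$, there is a real-analytic symplectic embedding $\Phi:B_{r/2}\to B_r$ such that
$$(k+g+R)\circ\Phi=k+g+\av R+g'+R',\qquad \partial g'=0,$$
$$|g'|_{r/2}\le Cb\eta,\qquad |R'|_{r/2}\le Cb\,e^{-c/\eta},\qquad \dist(\Phi,\mathrm{id})\le Cb .$$
If the data are invariant under a subgroup of $\T^2\times SO(3)$, then so are $g'$ and $R'$, and $\Phi$ is a product of flows of Hamiltonians invariant under this subgroup.
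\end{lem}
\begin{proof}
We first describe one step, for data defined on $B_s$. Set
$$\chi=\frac1{2\pi n}\int_0^{2\pi}\vartheta\,(R-\av R)\circ\psi^\vartheta\,d\vartheta .$$
Then $X_k\chi=R-\av R$ and $|\chi|_s\le2\pi A|R|_s$. Let $\varphi^t$ be the flow of $\chi$. Taylor's formula gives
$$(k+g+R)\circ\varphi^1=k+g_++R_+,\qquad g_+=g+\av R,$$
$$R_+=\int_0^1\Bigl[X_\chi\bigl(g+tR+(1-t)\av R\bigr)\Bigr]\circ\varphi^t\,dt .$$
We estimate the term $X_\chi g$ by writing it as $-X_g\chi$. There is thus a constant $C_1$ such that, if $C_1|R|_s<\delta^2$, then $\varphi^t$ maps $B_{s-2\delta}$ into $B_{s-\delta}$ for $0\le t\le1$, and
\begin{equation}\label{eq:step}
|R_+|_{s-2\delta}\le C_1\Bigl(\frac{|X_g|_s}{\delta}+\frac{|R|_s}{\delta^2}\Bigr)|R|_s .
\end{equation}
Moreover, both $|X_{g_+}-X_g|_{s-2\delta}$ and $\dist(\varphi^1,\mathrm{id})$ are at most $C_1|R|_s/\delta$.

We make a first step with $s=r$ and $\delta=r/8$, which is allowed when $\eta_0$ is small. On $B_{3r/4}$ it gives $g_1=g+\av R$ and $R_1$ with
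$$|R_1|\le C_2b\eta,\qquad |X_{g_1}|\le C_2\eta .$$
Choose $L\ge2C_1$ so large that $C_1(2C_2/L+C_2/L^2)\le1/2$. We make $m=\lfloor r/(8L\eta)\rfloor$ further steps with $\delta=L\eta$, so that the last domain contains $B_{r/2}$. We claim that, on the successive domains,
$$|R_j|\le2^{1-j}C_2b\eta,\qquad |X_{g_j}|\le2C_2\eta .$$
Suppose that this holds up to the index $j$. Since $b\le\eta$, the choice of $L$ gives $C_1|R_j|<\delta^2$, and \eqref{eq:step} gives $|R_{j+1}|\le|R_j|/2$. The total increase of $|X_g|$ is at most
$$\sum_{i\le j}\frac{C_1|R_i|}{\delta}\le\frac{2C_1C_2b}{L}\le C_2\eta .$$
This proves the claim. The same sum shows that the total displacement is $O(b)$.

We take for $\Phi$ the product of the $m+1$ flows, and we set $g'=\sum_{j=1}^m\av{R_j}$ and $R'=R_{m+1}$. Then $|g'|_{r/2}\le2C_2b\eta$ and $|R'|_{r/2}\le2^{-m}C_2b\eta$, as required. Each step preserves the reality and the symmetries of the data.
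\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} S. Breiter and K. Langner, \emph{The Lissajous-Kustaanheimo-Stiefel transformation}, arXiv:1901.06876.

\bibitem{Fejoz1} J. F\'ejoz, \emph{Averaging the planar three-body problem in the neighborhood of double inner collisions}, J. Differential Equations 175 (2001), 175--187.

\bibitem{Fejoz2} J. F\'ejoz, \emph{Quasiperiodic motions in the planar three-body problem}, J. Differential Equations 183 (2002), 303--341.

\bibitem{Harrington} R. S. Harrington, \emph{Dynamical evolution of triple stars}, Astron. J. 73 (1968), 190--194.

\bibitem{HdL} G. Heckman and T. de Laat, \emph{On the regularization of the Kepler problem}, J. Symplectic Geom. 10 (2012), 463--473.

\bibitem{JM} W. H. Jefferys and J. Moser, \emph{Quasi-periodic solutions for the three-body problem}, Astron. J. 71 (1966), 568--578.

\bibitem{Knauf} A. Knauf, \emph{The $n$-centre problem of celestial mechanics for large energies}, J. Eur. Math. Soc. 4 (2002), 1--114.

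\bibitem{Kruskal} M. Kruskal, \emph{Asymptotic theory of Hamiltonian and other systems with all solutions nearly periodic}, J. Math. Phys. 3 (1962), 806--828.

\bibitem{Kummer} M. Kummer, \emph{On the regularization of the Kepler problem}, Comm. Math. Phys. 84 (1982), 133--152.

\bibitem{KS} P. Kustaanheimo and E. Stiefel, \emph{Perturbation theory of Kepler motion based on spinor regularization}, J. Reine Angew. Math. 218 (1965), 204--219.

\bibitem{LZ} M. L. Lidov and S. L. Ziglin, \emph{Non-restricted double-averaged three body problem in Hill's case}, Celestial Mech. 13 (1976), 471--489.

\bibitem{LS} T. Ligon and M. Schaaf, \emph{On the global symmetry of the classical Kepler problem}, Rep. Math. Phys. 9 (1976), 281--300.

\bibitem{Moser} J. Moser, \emph{Regularization of Kepler's problem and the averaging method on a manifold}, Comm. Pure Appl. Math. 23 (1970), 609--636.

\bibitem{Neishtadt} A. I. Neishtadt, \emph{The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. 48 (1984), 133--139.

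\bibitem{PSY} J. F. Palaci\'an, F. Sayas and P. Yanguas, \emph{Regular and singular reductions in the spatial three-body problem}, Qual. Theory Dyn. Syst. 12 (2013), 143--182.

\bibitem{Souriau} J.-M. Souriau, \emph{G\'eom\'etrie globale du probl\`eme \`a deux corps}, Atti Accad. Sci. Torino 117, suppl. (1983), 369--418.

\bibitem{SS} E. Stiefel and G. Scheifele, \emph{Linear and Regular Celestial Mechanics}, Springer, 1971.

\bibitem{ZhaoKS} L. Zhao, \emph{Kustaanheimo-Stiefel regularization and the quadrupolar conjugacy}, Regul. Chaotic Dyn. 20 (2015), 19--36; arXiv:1308.2314.

\bibitem{ZhaoAC} L. Zhao, \emph{Quasi-periodic almost-collision orbits in the spatial three-body problem}, Comm. Pure Appl. Math. 68 (2015), 2144--2176; arXiv:1308.2484.

\bibitem{ZhaoP} L. Zhao, \emph{Generalized periodic orbits of time-periodically forced Kepler problem accumulating the center and of circular and elliptic restricted three-body problems}, arXiv:2010.15253.

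\end{thebibliography}

\end{document}
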